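\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\renewcommand{\P}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\const}{\operatorname{const}}
\renewcommand{\Re}{\operatorname{Re}}

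\begin{document}

\title{Which pairs of subspaces\\ are a past and a future?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The past and the future of a stationary Gaussian sequence are two
subspaces of a Hilbert space. Khrushchev and Peller asked which pairs
of subspaces arise in this way. We answer the question for every
number of components, with no assumption on the angle. A pair comes
from a regular sequence of full rank exactly when neither of the two
projections, from one subspace to the other, is bounded below, and
each kernel is trivial or infinite-dimensional; for a scalar sequence
the two kernels must also have the same dimension.
\end{abstract}

\section*{Introduction}

Prediction theory usually starts with a spectral measure and asks how
the past and the future are situated: whether they intersect, whether
the angle between them is positive, how fast the canonical
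correlations decay. In 1984 Khrushchev and Peller \cite{KP} asked the
inverse question. Two subspaces of a Hilbert space being given, is
there a stationary Gaussian sequence having them as its past and
future?

The projection from the future to the past is a Hankel operator, up
to a deterministic part. This led them to a second question, to
describe the moduli of Hankel operators up to unitary equivalence. The
second question was answered by Treil \cite{Tr}: the moduli are the
non-invertible positive operators whose kernel is trivial or
infinite-dimensional. See Peller's book \cite{Pe} for an account of
both questions, and \cite{MPT,GG,LT,GPT} for later inverse spectral
theory of Hankel operators.

The two questions are not the same. The Hankel operator of a regular
scalar sequence has a symbol $\bar h/h$ with an outer function
$h\in H^2$. For an operator of norm less than $1$, or of norm $1$ that
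is attained, a suitable symbol is supplied by the theory of Adamyan,
Arov and Krein \cite{AAK1}, and so these cases of the first question
follow from Treil's theorem. There remains the case when the angle
between the subspaces is zero while their intersection is trivial. Here
the norm is $1$ and is not attained, and Treil's theorem does not say
that a symbol of the required form exists. For a sequence with
finitely many components there is a further difficulty: the kernel and
the cokernel of the Hankel operator may differ, and both have to be
prescribed together with the modulus. To our knowledge neither matter
was settled before.

The present work settles both. Theorem \ref{main} describes the pairs
that come from regular sequences of full rank with a given number of
components, and Theorem \ref{all} those that come from arbitrary
sequences. It turns out that whatever is possible with infinitely many
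components is possible with two. We deduce the same description for
noises in continuous time, and a description of Toeplitz operators up
to multiplication by unitary operators on both sides.

We construct a block Hankel operator that has the given modulus, kernel
and cokernel, and whose Nehari problem is completely indeterminate
(Sect.~3). The method, balanced realization, was brought to this
subject by Ober \cite{Ob} and developed in \cite{Tr,MPT}; the new
points are the indeterminacy and the separate control of the two
kernels. Such an operator gives a sequence whose past and future are
the orthogonal complements of the given subspaces (Sect.~2). That is
enough, since the complements are in the same relative position, and
an intersection can be added afterwards (Sect.~1).

\begin{center}\rule{4cm}{0.4pt}\end{center}

Hilbert spaces are separable and real; they are complexified when
spectra or Fourier series are used.\footnote{%
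 Theorems \ref{main} and \ref{all} hold for complex sequences as
 well. Necessity is proved in the same way, the map in Lemma
 \ref{nec}(c) being antilinear. For sufficiency note that, by
 \eqref{halmos} and the spectral theorem, each complex pair is the
 complexification of a real one.}
Subspaces are closed, $\vee$ stands for the closed linear span, and
$\Pi_\A$ for the orthogonal projection onto $\A$.

\section{Two subspaces and a shift}

By a \emph{pair} we mean two subspaces $\P,\F$ of a Hilbert space $H$
such that $\P\vee\F=H$. Pairs are considered up to linear isometries
of the ambient spaces. Put
\[
G=\P\cap\F,\qquad N_-=\P\cap\F^\perp,\qquad N_+=\F\cap\P^\perp,\qquad
n_\pm=\dim N_\pm .
\]
By the two subspaces theorem \cite{Ha} we may write
$H=G\oplus N_-\oplus N_+\oplus(E\oplus E)$ and
\begin{equation}\label{halmos}
\begin{aligned}
\P&=G\oplus N_-\oplus\{(x,0):x\in E\},\\
\F&=G\oplus N_+\oplus\{(Rx,R'x):x\in E\},\qquad R'=\sqrt{1-R^2},
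\end{aligned}
\end{equation}
where $0\le R\le1$ is an operator on $E$ for which neither $0$ nor $1$
is an eigenvalue. The orthogonal operator
$\bigl(\begin{smallmatrix}R'&-R\\-R&-R'\end{smallmatrix}\bigr)$ sends
$(x,0)$ to $(R'x,-Rx)$ and $(Rx,R'x)$ to $(0,-x)$. Extending it by the
identity on $N_-\oplus N_+$ we see that
\begin{equation}\label{compl}
\text{if } G=\{0\} \text{ then } (\P,\F) \text{ is isomorphic to }
(\F^\perp,\P^\perp).
\end{equation}
Put also
\[
\gamma_+=\inf_{x\in\F,\ \|x\|=1}\|\Pi_\P x\|,\qquad
\gamma_-=\inf_{x\in\P,\ \|x\|=1}\|\Pi_\F x\|,
\]
with $\inf\emptyset=\infty$. Then $\gamma_\pm=0$ if and only if
$n_\pm\ne0$ or $0\in\spec R$. (The spectrum is empty if $E=\{0\}$.)

\begin{definition}
(a) A \emph{stationary sequence with $d$ components,}
$1\le d\le\infty$, consists of an orthogonal operator $U$ on a Hilbert
space $H$ and a subspace $\X$ of dimension at most $d$ such that
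$\bigvee_{n\in\Z}U^n\X=H$.\footnote{%
 Identify $H$ with a space of centered jointly Gaussian random
 variables and choose $d$ vectors $x_k$ spanning $\X$; the random
 sequence is $X_n=(U^nx_k)_k$.}
Its \emph{past} and \emph{future} are
\[
\P=\bigvee_{n<0}U^n\X,\qquad \F=\bigvee_{n\ge0}U^n\X .
\]

(b) The sequence is \emph{regular} if $\bigcap_nU^n\P=\{0\}$. It is
\emph{of full rank} if $\dim(U\P\ominus\P)=d<\infty$.
\end{definition}

The reversed sequence $(U^{-1},U^{-1}\X)$ has past $\F$ and future
$\P$. We use the following classical facts \cite[Sect.~7]{WM}. A
sequence is of full rank if and only if $\ln\det w$ is integrable, $w$
being the density of the absolutely continuous part of its spectral
measure. In that case the reversed sequence is also of full rank, and
\begin{equation}\label{WM}
\bigcap_nU^n\P=\bigcap_nU^n\F=\text{the singular spectral subspace of }U .
\end{equation}

The next lemma collects the elementary restrictions, cf.\ \cite{KP,Pe}.

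\begin{lemma}\label{nec}
For every stationary sequence,

(a) $n_-,n_+\in\{0,\infty\}$;

(b) $\gamma_+=0$ unless $\P=H$, and $\gamma_-=0$ unless $\F=H$;

(c) $n_-=n_+$ if $d=1$.
\end{lemma}

\begin{proof}
In (a) and (b) one sign is enough, due to reversal.

(a) We have $UN_+\subset N_+$, since $U\F\subset\F$ and
$U\P\supset\P$. If $n_+<\infty$ then $UN_+=N_+$. Hence $N_+$ is
orthogonal to all $U^n\P$, and $N_+=\{0\}$.

(b) Suppose that $\|\Pi_\P x\|\ge\eps\|x\|$ on $\F$, where $\eps>0$.
For $n\ge0$ and $x\in U^{-n}\F$ we get
$\|\Pi_\P x\|\ge\|\Pi_{U^{-n}\P}\,x\|\ge\eps\|x\|$. Such $x$ are dense
in $H$, so $\P^\perp=\{0\}$.

(c) If $x$ spans $\X$, the map $U^nx\mapsto U^{-1-n}x$ extends to an
isometry that exchanges $\P$ and $\F$.
\end{proof}

Every Hilbert space $G\ne\{0\}$ carries an orthogonal operator $W$
with simple pure point spectrum: take plane rotations by distinct
angles in $(0,\pi)$, and add the identity on a line if the dimension
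is odd. There is $v\in G$ having a nonzero component in each
eigenspace. By the mean ergodic theorem, these components lie in the
complex span of $\{W^nv:n\ge0\}$ and in that of $\{W^nv:n<0\}$. So
$(W,\R v)$ is a sequence with $\P=\F=G$. We can use it to create an
intersection, and then restore regularity by a rank one perturbation
of the kind studied by Clark \cite{Cl}.

\begin{lemma}\label{add}
Let a sequence of full rank with $d$ components have past $\P_0$ and
future $\F_0$, where $\P_0\cap\F_0=\{0\}$. Then for every Hilbert
space $G$, the spaces $\P_0\oplus G$ and $\F_0\oplus G$ are the past
and the future of a regular sequence of full rank with $d$ components.
\end{lemma}

\begin{proof}
Let $(U_0,\X_0)$ be the given sequence. By \eqref{WM} it is regular
and $U_0$ has no eigenvectors. So we may assume $G\ne\{0\}$. Take
$W,v$ as above and a basis $x_1,\dots,x_d$ of $\X_0$. Put
$U_1=U_0\oplus W$ and $x=x_1+v$, and let $\X$ be spanned by
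$x,x_2,\dots,x_d$. For $|\zeta|=1$ the averages of $\zeta^{-n}U_1^nx$,
over positive or over negative $n$, converge to the component of $v$
in $\ker(W-\zeta)$. Hence the past and the future of $(U_1,\X)$ contain
$G$, and so they are $\P=\P_0\oplus G$ and $\F=\F_0\oplus G$.

Now put $U=(1-2\Pi_{\R x})U_1$. The future is the least invariant
subspace containing $\X$, and $\Ran(U-U_1)\subset\X$; so $(U,\X)$ has
the same future $\F$. Likewise it has the same past $\P$, since
$U^{-1}\X=U_1^{-1}\X\supset\Ran(U^{-1}-U_1^{-1})$. It is of full rank,
since $U\P=\P+\X=U_1\P$.

The space $G_0=\bigcap U^n\P$ satisfies $UG_0=G_0$, and
$G_0\subset\P\cap\F=G$ by \eqref{WM}. For $g\in G_0$ the vector
$Ug=Wg-2\langle Wg,v\rangle x/\|x\|^2$ belongs to $G$, while $x$ does
not. Therefore $Wg\perp v$ and $Ug=Wg$. Thus $G_0=WG_0$ is orthogonal
to all $W^nv$, and $G_0=\{0\}$.
\end{proof}

\section{From a Hankel operator to a stationary sequence}

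In this section and the next, $d<\infty$. We write $\ell^2$ for the
space of square summable sequences $f=(f_0,f_1,\dots)$ of vectors of
$\R^d$, $S$ for the shift $Sf=(0,f_0,f_1,\dots)$, and
$\delta\xi=(\xi,0,0,\dots)$ for $\xi\in\R^d$. The complexification of
$\ell^2$ is identified with the Hardy space $H^2(\C^d)$ on the circle.

\begin{definition}
A bounded operator $\Ga$ on $\ell^2$ is a \emph{Hankel operator} if
$S^*\Ga=\Ga S$. It is \emph{completely indeterminate} if there is
$\eps>0$ such that for all $f\in\ell^2$
\[
\|f\|^2-\|\Ga f\|^2\ge\eps|f_0|^2,\qquad
\|f\|^2-\|\Ga^*f\|^2\ge\eps|f_0|^2 .
\]
\end{definition}

The next proposition is a geometric form of results of Adamyan, Arov
and Krein \cite{AAK1,AAK2}, and the extension of an isometry used
below is their device. For the relation between indeterminacy and
stationary sequences see also Kasahara and Bingham \cite{KB}. We give
a direct proof of the form needed here.

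\begin{proposition}\label{dual}
Let $(\A,\B)$ be a pair with $\A\cap\B=\{0\}$. Let $J_-,J_+$ be
isometries of $\ell^2$ onto $\A,\B$ respectively, such that
$\Ga=J_-^*J_+$ is a completely indeterminate Hankel operator. Then
$\B^\perp$ and $\A^\perp$ are the past and the future of a sequence of
full rank with $d$ components.
\end{proposition}

\begin{proof}
Put $\A_n=J_-S^n\ell^2$ and $\B_n=J_+S^n\ell^2$. We have
\begin{equation}\label{dist}
\|\Pi_{\A^\perp}J_+f\|^2=\|f\|^2-\|\Ga f\|^2\ge\eps|f_0|^2 .
\end{equation}
Hence $J_-g+J_+f\mapsto f_0$ extends to a bounded map of $H$ onto
$\R^d$ that vanishes on $\A\vee\B_1$. The codimension of $\A\vee\B_n$
is at most $nd$ for every $n$; so
\[
\X=(\A\vee\B_1)^\perp
\]
has dimension exactly $d$. Similarly, $\dim(\A_1\vee\B)^\perp=d$. The
relation $S^*\Ga=\Ga S$ means that
\begin{equation}\label{U}
U(J_-Sg+J_+f)=J_-g+J_+Sf
\end{equation}
defines an isometry of $\A_1\vee\B$ onto $\A\vee\B_1$. Extend it to an
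orthogonal operator $U$ on $H$; then $U^{-1}\X=(\A_1\vee\B)^\perp$. We
shall prove that
\begin{equation}\label{fut}
\bigvee_{n\ge0}U^n\X=\A^\perp .
\end{equation}
This suffices. Indeed, exchanging $J_-$ with $J_+$ and $U$ with
$U^{-1}$ we get $\bigvee_{n<0}U^n\X=\B^\perp$. The two spaces span $H$,
and $U\B^\perp\ominus\B^\perp=\B\ominus\B_1$ has dimension $d$.

For $k\ge0$ the space $U^k\X$ is orthogonal to $U^k\A\supset\A$ and to
$\B_{k+1}$. These spaces are linearly independent: if
$\sum_{k=0}^mU^kx_k=0$ with $x_k\in\X$, then $U^mx_m\perp\B_m$, so that
$x_m$ is orthogonal to $\B$ as well as to $\A$, and $x_m=0$. Counting
dimensions we get $\X+\dots+U^{n-1}\X=(\A\vee\B_n)^\perp$. Thus
\eqref{fut} amounts to
\begin{equation}\label{inter}
\bigcap_n(\A\vee\B_n)=\A .
\end{equation}

To prove it we first find a convenient symbol of $\Ga$. Define
isometries $\hat J_\pm$ from $L^2(\C^d)$ on the circle into $H$ by
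\[
\hat J_+(z^n\xi)=U^nJ_+\delta\xi,\qquad
\hat J_-(z^n\xi)=U^{n+1}J_-\delta\xi\qquad(n\in\Z).
\]
The operator $\hat J_-^*\hat J_+$ commutes with multiplication by $z$,
so it is multiplication by a matrix function $\Phi$,
$\|\Phi\|_\infty\le1$. Since
$\hat J_-(z^{-1-n}\xi)=J_-S^n\delta\xi$ for $n\ge0$, the Fourier
coefficients of $\Phi$ with negative indices are determined by $\Ga$,
and $\|\Ga f\|=\|(1-P_+)\Phi f\|$ for $f\in H^2(\C^d)$; here $P_+$ is
the projection onto $H^2(\C^d)$.

The operator $U'=(1-2\Pi_\X)U$ also satisfies \eqref{U}, and gives
another such function $\Phi'$. Put $\Phi_0=(\Phi+\Phi')/2$ and
$\Psi=(\Phi-\Phi')/2$. Then $\Psi$ is bounded and analytic, and
\[
\Psi(0)\xi\cdot\eta
=\tfrac12\langle J_+\delta\xi,(U-U')J_-\delta\eta\rangle
=\langle\Pi_\X J_+\delta\xi,\;U\Pi_{U^{-1}\X}J_-\delta\eta\rangle .
\]
The maps $\Pi_\X J_+\delta:\R^d\to\X$ and
$\Pi_{U^{-1}\X}J_-\delta:\R^d\to U^{-1}\X$ are onto, because
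$\A\vee\B=H$; hence they are bijective, and $\det\Psi(0)\ne0$. Let $a$
be the outer factor of $\det\Psi$, and
$\Delta=(1-\Phi_0^*\Phi_0)^{1/2}$. By the parallelogram law and the
bound $\|\Psi\|_\infty\le1$, almost everywhere on the circle
\[
|\Delta\xi|\ge|\Psi\xi|\ge|a|\,|\xi|\qquad(\xi\in\C^d).
\]
Also, $\Phi_0$ has the same negative Fourier coefficients as $\Phi$,
and \eqref{dist} becomes
\begin{equation}\label{split}
\|\Pi_{\A^\perp}J_+f\|^2=\|\Delta f\|^2+\|P_+\Phi_0f\|^2 .
\end{equation}

Let $x$ belong to the left side of \eqref{inter} and be orthogonal to
$\A$. Then $x=\lim\Pi_{\A^\perp}J_+f^{(n)}$ for some
$f^{(n)}\in z^nH^2(\C^d)$. By \eqref{split} the sequences
$\Delta f^{(n)}$ and $P_+\Phi_0f^{(n)}$ converge in $L^2$, and
therefore so does $af^{(n)}$. The last limit is $0$, since
$af^{(n)}\in z^nH^2(\C^d)$. Hence $f^{(n)}\to0$ in measure, and
$\Delta f^{(n)}\to0$. For $g\in H^2(\C^d)$,
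\[
|\langle P_+\Phi_0f^{(n)},ag\rangle|=|\langle\Phi_0f^{(n)},ag\rangle|
\le\|af^{(n)}\|\,\|g\|\to0 .
\]
The functions $ag$ are dense in $H^2(\C^d)$, so
$P_+\Phi_0f^{(n)}\to0$. By \eqref{split}, $x=0$.
\end{proof}

\section{Indeterminate Hankel operators with a given modulus}

Let $R$ be an operator on $E\ne\{0\}$ such that $0\le R\le1$ and
neither $0$ nor $1$ is an eigenvalue. The construction depends on a
measure $\mu$ and two functions $b,c$, to be specified at the end of
the section.

The measure $\mu$ on $(0,1)$ is equivalent to a scalar spectral measure
of $R$ and satisfies
\begin{equation}\label{mu}
\sum_{k\ge0}\mu(I_k)^2<\infty,\qquad
\int_{I_0}\frac{\mu(ds)}{1-s}<\infty,\qquad
\text{where } I_k=[2^{-k-1},2^{-k}).
\end{equation}
It may be infinite, but $\rho(ds)=s\,\mu(ds)$ is finite. The function
$m(s,t)=\min(s/t,t/s)$ does not exceed $2\cdot2^{-|k-l|}$ on
$I_k\times I_l$, whence
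\begin{equation}\label{HS}
\iint m^2\,d\mu\,d\mu\le\iint m\,d\mu\,d\mu
\le6\sum_k\mu(I_k)^2<\infty .
\end{equation}
The functions $b,c$ map $(0,1)$ to the unit sphere of $\R^d$ and are
Lipschitz as functions of $\ln s$.

By the spectral theorem we may assume that
\[
E=\bigoplus_{n\ge0}E_n,\qquad E_n=L^2(M_n,\rho),\qquad
(0,1)=M_0\supset M_1\supset\dots,
\]
and that $R$ is multiplication by $s$. The components $x_n$ of
$x\in E$ are extended by $0$ outside $M_n$. Note that
$x\in\Ran R^{1/2}$ if and only if $\sum_n\int x_n^2\,d\mu<\infty$.

As in \cite{Tr,MPT}, multiplicity is handled by a skew-symmetric
Jacobi matrix:
\[
(\Om x)_n=2^{-n}1_{M_n}x_{n-1}-2^{-n-1}x_{n+1},\qquad x_{-1}=0 .
\]
We have $\Om^*=-\Om$ and $\Om R=R\Om$. If $\Om x=\la x$ and $x_0=0$
then $x=0$, by induction in $n$. Further, $\spec\Om$ is a countable
subset of $i\R$. Indeed, over the set where $R$ has multiplicity
$p\le\infty$, the operator $\Om$ acts as a constant $p\times p$ matrix
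$\Om_p$. These matrices, padded with zeros, converge in norm to the
compact matrix $\Om_\infty$. So the countable set
$\bigcup_{p\le\infty}\spec\Om_p$ is closed, and it contains $\spec\Om$.

Define $B,C:\R^d\to E_0\subset E$ by $(B\xi)(s)=b(s)\cdot\xi$ and
$(C\xi)(s)=c(s)\cdot\xi$, and put\footnote{%
 For $d=1$ and $b=c=1$ this is the Cauchy kernel $1/(s+t)$ underlying
 \cite{Ob,Tr}.}
\[
K(s,t)=\frac{s\,c(s)\cdot c(t)-t\,b(s)\cdot b(t)}{s^2-t^2}
\quad(s\ne t),\qquad K(s,s)=\frac1{2s} .
\]
We claim that
\begin{equation}\label{kernel}
\bigl|sK(s,t)-1_{s>t}\;c(s)\cdot c(t)\bigr|\le\const\cdot\,m(s,t).
\end{equation}
For $t\le s/2$ the left side is at most $t/(s-t)$, and for $t\ge2s$ it
is at most $s/(t-s)$. For $s/2<t<2s$ both scalar products are
$1+O(|s-t|/s)$ by the Lipschitz condition, so that the numerator of $K$
is $O(|s-t|)$, and $sK$ is bounded. This proves \eqref{kernel}.

It follows that $|K(s,t)|\le\const/\max(s,t)$, and so
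$stK(s,t)^2\le\const\cdot\,m(s,t)$. By \eqref{HS} the formula
$(Kx)(s)=\int K(s,t)x_0(t)\,\rho(dt)$ defines a Hilbert--Schmidt
operator $K:E\to E_0\subset E$. Direct computation gives
\[
sK(s,t)+tK(t,s)=c(s)\cdot c(t),\qquad tK(s,t)+sK(t,s)=b(s)\cdot b(t).
\]
Thus $RK+K^*R=CC^*$ and $KR+RK^*=BB^*$, and the operator $A=\Om-K$
satisfies
\begin{equation}\label{lyap}
A^*R+RA=-CC^*,\qquad AR+RA^*=-BB^* .
\end{equation}
Passing from $A$ to $A^*$ exchanges $b$ and $c$ and changes the sign of
$\Om$. This sign will not matter, so every statement below has a
symmetric counterpart.

\begin{lemma}\label{spectrum}
The spectrum of $A$ is countable and lies in the half-plane
$\Re\la\le0$. Neither $A$ nor $A^*$ has an eigenvalue on $i\R$.
\end{lemma}

\begin{proof}
The complement of $\spec\Om$ is connected and $K$ is compact. By the
analytic Fredholm theorem, $\spec A\setminus\spec\Om$ consists of
isolated eigenvalues. If $Ax=\la x$ then
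$2\Re\la\,\langle Rx,x\rangle=-|C^*x|^2$ by \eqref{lyap}. The first
statement follows.

Let $Ax=\la x$ with $\la\in i\R$. Then $C^*x=0$, and the first equality
of \eqref{lyap} gives $A^*Rx=-\la Rx$. By symmetry, $B^*Rx=0$ and
$AR^2x=\la R^2x$. Repeating the argument we get
\[
0=C^*R^{2n}x=\int s^{2n}x_0(s)c(s)\,\rho(ds)\qquad(n=0,1,2,\dots).
\]
Hence $x_0=0$. Then $Kx=0$ and $\Om x=\la x$, so $x=0$. The case of
$A^*$ is symmetric.
\end{proof}

We pass to discrete time, putting
\[
Z=(1+A)(1-A)^{-1},\qquad \tilde C=\sqrt2\,(1-A^*)^{-1}C,\qquad
\tilde B=\sqrt2\,(1-A)^{-1}B .
\]
Then \eqref{lyap} turns into
\begin{equation}\label{stein}
R-Z^*RZ=\tilde C\tilde C^*,\qquad R-ZRZ^*=\tilde B\tilde B^* .
\end{equation}
For $x\in E$ define
\[
O_cx=(\tilde C^*Z^nx)_{n\ge0},\qquad O_bx=(\tilde B^*Z^{*n}x)_{n\ge0}.
\]
The next proof adapts the argument of the stability theorem of Arendt
and Batty \cite{AB} and of Lyubich and V\~u \cite{LV}.

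\begin{lemma}\label{isom}
There are isometries $V_b,V_c:E\to\ell^2$ such that $O_b=V_bR^{1/2}$
and $O_c=V_cR^{1/2}$. The operator $\Ga=V_cRV_b^*$ is a Hankel
operator.
\end{lemma}

\begin{proof}
By \eqref{stein} the operators $Z^{*n}RZ^n$ decrease to a limit
$L\ge0$, and $\|O_cx\|^2=\langle(R-L)x,x\rangle$. Suppose that $L\ne0$.
The equality $Z^*LZ=L$ gives $A^*L+LA=0$. Therefore
$W_tL^{1/2}=L^{1/2}e^{tA}$ defines a strongly continuous unitary group
$(W_t)$ on the closure of $\Ran L^{1/2}$. Its generator $D$ satisfies
$DL^{1/2}=L^{1/2}A$. If $\nu$ is the spectral measure of $L^{1/2}x$,
then
\[
\int\frac{\nu(d\omega)}{\la-i\omega}
=\langle L(\la-A)^{-1}x,x\rangle
\qquad\text{for }\la\notin i\R\cup\spec A .
\]
The right side is analytic outside $\spec A$. By Stieltjes inversion,
$\nu$ is concentrated on a countable set. Hence the group has an
eigenvector, $W_tv=e^{i\omega t}v$. The vector $y=L^{1/2}v$ is not $0$,
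and $e^{tA^*}y=L^{1/2}W_{-t}v=e^{-i\omega t}y$, contrary to Lemma
\ref{spectrum}.

So $O_c^*O_c=R$. Since $R$ is injective, $O_c=V_cR^{1/2}$ with an
isometry $V_c$; the same holds for $O_b$. Finally, $S^*O_c=O_cZ$ and
$S^*O_b=O_bZ^*$, so $\Ga=O_cO_b^*$ satisfies
$S^*\Ga=O_cZO_b^*=\Ga S$.
\end{proof}

The remaining properties of $\Ga$ come from one equation. Given
$\xi\in\R^d$ and $\zeta\in(-1,1)$, put
\begin{equation}\label{y}
f=(\zeta^n\xi)_{n\ge0},\qquad
y=\frac{1+\zeta}{\sqrt2}\,R^{1/2}V_c^*f,\qquad
\la=\frac{1-\zeta}{1+\zeta} .
\end{equation}
From $f=\delta\xi+\zeta Sf$ we get $(1-\zeta Z^*)O_c^*f=\tilde C\xi$.
Multiplication by $1-A^*$ gives $(\la-A^*)y=C\xi$, that is,
\begin{equation}\label{eq}
(\la+\Om)y=C\xi-K^*y .
\end{equation}

\begin{lemma}\label{indet}
The operator $\Ga$ is completely indeterminate.
\end{lemma}

\begin{proof}
Take $\zeta=0$, so that $f=\delta\xi$ and $\la=1$. The right side of
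\eqref{eq} belongs to $E_0$ and is bounded on $I_0$, since $K(s,t)$ is
bounded for $t\in I_0$ and $y_0\in L^1(\rho)$. By the second condition
of \eqref{mu} it belongs to the range of $R'=\sqrt{1-R^2}$. The bounded
operator $(1+\Om)^{-1}$ commutes with $R$, so $y\in\Ran R'$. Whether a
vector of $E$ belongs to $\Ran R'$ depends only on its restriction to
$I_0$, where $s^{-1/2}$ is bounded. Hence $V_c^*\delta\xi\in\Ran R'$.
Since
\[
(1-\Ga\Ga^*)^{1/2}=V_cR'V_c^*+(1-V_cV_c^*),
\]
we get $\delta\xi=(1-\Ga\Ga^*)^{1/2}u$ for some $u\in\ell^2$. Thus
$|\xi\cdot g_0|^2\le\|u\|^2(\|g\|^2-\|\Ga^*g\|^2)$ for all
$g\in\ell^2$. Letting $\xi$ run over a basis we get one of the two
required inequalities; the other is symmetric.
\end{proof}

Indeterminacy was ensured by the behavior of $\mu$ near $1$. The
kernels depend on the behavior near $0$.\footnote{%
 The hypothesis of \ref{range}(b) is an analogue of the persistent
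 excitation condition of adaptive control.}

\begin{lemma}\label{range}
(a) If $c\cdot\xi\in L^2(\mu)$ for some $\xi\ne0$, then $\Ran V_c$ has
infinite codimension.

(b) Suppose that there are $\kappa>0$ and intervals $T_n\subset(0,1)$
such that $\sup T_n\to0$, $\sup_n\mu(T_n)<\infty$, and
\[
\int_{T_n}(c\cdot\eta)^2\,d\mu\ge\kappa|\eta|^2
\qquad\text{for all $n$ and all }\eta\in\R^d .
\]
Then $\Ran V_c=\ell^2$.

Both statements hold whatever $b$ is, and they remain true with $b$ and
$c$ exchanged.
\end{lemma}

\begin{proof}
(a) We have $C\xi\in\Ran R^{1/2}=\Ran O_c^*$; let $C\xi=O_c^*g$. Since
$1+Z^*=2(1-A^*)^{-1}$,
\[
O_c^*(1+S)g=(1+Z^*)C\xi=\sqrt2\,\tilde C\xi=\sqrt2\,O_c^*\delta\xi .
\]
But $(1+S)g\ne\sqrt2\,\delta\xi$, for otherwise
$g_n=(-1)^n\sqrt2\,\xi$. So $\ker O_c^*=(\Ran V_c)^\perp$ is not
trivial. Being invariant under $S$, it is infinite-dimensional.

(b) The vectors $f$ of \eqref{y} span $\ell^2$, so it is enough to show
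that $\|V_c^*f\|=\|f\|$ for each of them. As
$\|f\|^2=|\xi|^2/(1-\zeta^2)$, this is the same as
\begin{equation}\label{goal}
2\la\|R^{-1/2}y\|^2=|\xi|^2 .
\end{equation}
Note that $y_0\in L^2(\mu)$, and put
\[
\beta(t)=\int_{(t,1)}y_0(s)c(s)\,\mu(ds)\in\R^d .
\]

Let $y^\eps=1_{(\eps,1)}y$ and $x=R^{-1}y^\eps$; then
$C^*x=\beta(\eps)$. We take the scalar product of \eqref{eq} with $2x$.
The term $\langle\Om y,x\rangle$ vanishes, since $\Om$ is
skew-symmetric and commutes with $R$. Next,
$2\langle K^*y^\eps,x\rangle=2\langle K^*Rx,x\rangle=|\beta(\eps)|^2$.
Finally,
\[
\langle K^*(y-y^\eps),x\rangle
=\iint_{s\le\eps<t}sK(s,t)\,y_0(s)y_0(t)\,\mu(ds)\mu(dt)
\]
tends to $0$ with $\eps$: the integrand is dominated by
$\const\cdot\,m(s,t)|y_0(s)y_0(t)|$ due to \eqref{kernel}, and this is
integrable by \eqref{HS}. We obtain
$2\la\|R^{-1/2}y^\eps\|^2=2\xi\cdot\beta(\eps)-|\beta(\eps)|^2+o(1)$.
Hence the following limit exists, and
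\begin{equation}\label{energy}
\lim_{\eps\to0}|\xi-\beta(\eps)|^2=|\xi|^2-2\la\|R^{-1/2}y\|^2 .
\end{equation}

The left side of \eqref{eq} belongs to $\Ran R^{1/2}$, so the right
side belongs to $L^2(\mu)$. By \eqref{kernel} and \eqref{HS}, the
function $(K^*y)(t)=\int sK(s,t)y_0(s)\,\mu(ds)$ differs from
$c(t)\cdot\beta(t)$ by an element of $L^2(\mu)$. Therefore
$c\cdot(\xi-\beta)\in L^2(\mu)$. Choose $t_n\in T_n$. For $t\in T_n$ we
have $|\beta(t)-\beta(t_n)|\le\mu(T_n)^{1/2}\|y_0\|_{L^2(T_n,\mu)}$,
and so
\[
\sqrt\kappa\,|\xi-\beta(t_n)|
\le\|c\cdot(\xi-\beta)\|_{L^2(T_n,\mu)}
+\mu(T_n)\,\|y_0\|_{L^2(T_n,\mu)}\to0 .
\]
Thus the limit in \eqref{energy} is $0$, which is \eqref{goal}.
\end{proof}

\begin{proposition}\label{hankel}
Let $0\le R\le1$ be an operator on $E$ for which neither $0$ nor $1$ is
an eigenvalue, and let $n_-,n_+\in\{0,\infty\}$. Assume that
$0\in\spec R$ unless $n_-=n_+=\infty$, and that $n_-=n_+$ if $d=1$.
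Then there are isometries $V_\pm:E\to\ell^2$, with ranges of
codimension $n_\pm$, such that $V_-RV_+^*$ is a completely
indeterminate Hankel operator.
\end{proposition}

\begin{proof}
If $E=\{0\}$ then $n_\pm=\infty$ and the zero operator will do.
Otherwise we take $V_-=V_c$ and $V_+=V_b$. By Lemmas \ref{isom} and
\ref{indet} it remains to choose $\mu,b,c$ so as to get the
codimensions. Multiplying a scalar spectral measure by a positive
density we can satisfy the second condition of \eqref{mu} and give any
positive masses to those $I_k$ that are not null. Let
$e_0,\dots,e_{d-1}$ be the standard basis of $\R^d$.

If $n_-=n_+=\infty$, take a finite $\mu$ and $b=c=e_0$, and apply
\ref{range}(a).

In the other cases $0$ belongs to $\spec R$ without being an
eigenvalue, so infinitely many $I_k$ are not null. Choose among them
$I_{k_1},I_{k_2},\dots$ with $k_{j+1}\ge k_j+2$. Let
$\mu(I_{k_j})=1/j$, and $\mu(I_k)\le2^{-k}$ for all other $k$; then
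\eqref{mu} holds. Define a function $u$ with values in the unit sphere
by $u=e_{j\bmod d}$ on $I_{k_j}$. Extend it across the gaps along arcs
of great circles, at constant speed in $\ln s$, and as a constant to
the right of $I_{k_1}$. (If $d=1$, $u$ is constant.) Every gap has
logarithmic length at least $\ln2$, so $u$ is Lipschitz in $\ln s$.

Let $T_n$ be the least interval containing $I_{k_j}$ for
$nd<j\le2nd$. Then $\mu(T_n)\le3$, and $u$ equals each basis vector on
a subset of $T_n$ of measure at least $n/(2nd)$. So $u$ satisfies the
hypothesis of \ref{range}(b) with $\kappa=1/(2d)$. Take $c=u$ if
$n_-=0$, and $c=e_0$ if $n_-=\infty$. In the latter case $n_+=0$, so
$d\ge2$, and \ref{range}(a) applies with $\xi=e_1$. Choose $b$
according to $n_+$ by the same rule.
\end{proof}

\section{All pasts and futures}

\begin{theorem}\label{main}
Let $(\P,\F)$ be a pair and $1\le d<\infty$. Then (a) holds if and only
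if (b) holds.

(a) $\P$ and $\F$ are the past and the future of a regular stationary
sequence of full rank with $d$ components.

(b) $\gamma_-=\gamma_+=0$; each of $n_-,n_+$ is $0$ or $\infty$; and
$n_-=n_+$ if $d=1$.
\end{theorem}

\begin{proof}
Assume (a). The sequence and the reversed sequence are of full rank, so
$\P\ne H$ and $\F\ne H$. Now (b) follows from Lemma \ref{nec}.

Assume (b). Write the pair in the form \eqref{halmos} and put
$\A=\P\ominus G$, $\B=\F\ominus G$; this is a pair in $H\ominus G$ with
trivial intersection. The operator $R$ and the numbers $n_\pm$ satisfy
the hypotheses of Proposition \ref{hankel}, which gives us $V_\pm$.
Define isometries $J_-,J_+$ of $\ell^2$ onto $\A,\B$ by
\[
J_-V_-x=(x,0),\qquad J_+V_+x=(Rx,R'x)\qquad(x\in E),
\]
letting $J_\pm$ map $(\Ran V_\pm)^\perp$ isometrically onto $N_\pm$.
Then $J_-^*J_+=V_-RV_+^*$. By Proposition \ref{dual}, the complements
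$(\B^\perp,\A^\perp)$, taken in $H\ominus G$, are the past and the
future of a sequence of full rank with $d$ components. By
\eqref{compl} the same is true of $(\A,\B)$. Lemma \ref{add} gives (a).
\end{proof}

If regularity and full rank are dropped, only nested pairs are added.

\begin{theorem}\label{all}
Let $1\le d\le\infty$. A pair $(\P,\F)$ is the past and the future of a
stationary sequence with $d$ components exactly in the following cases:

(a) it satisfies \ref{main}(b);

(b) $\P=\F$;

(c) $d\ge2$, one of the two subspaces is $H$, and the other has
infinite dimension and infinite codimension.
\end{theorem}

\begin{proof}
Consider a sequence. If neither $\P$ nor $\F$ is $H$, Lemma \ref{nec}
gives (a). If both are, we have (b). Let, say, $\F=H\ne\P$. Then
$n_-=0$ and $N_+=\P^\perp\ne\{0\}$, so $n_+=\infty$ and $d\ge2$ by
Lemma \ref{nec}. Also $\dim\P=\infty$, for otherwise $U\P=\P$ and
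$\P=H$. This is (c).

Conversely, case (a) is covered by Theorem \ref{main}, applied with
$\min(d,2)$ components, and case (b) by the sequence $(W,\R v)$ of
Sect.~1 (or the zero sequence). In case (c) there is only one pair up
to isomorphism and reversal. Let $(\xi_n)_{n\in\Z}$ be an orthonormal
basis, $U\xi_n=\xi_{n+1}$, and let $\X$ be spanned by $\xi_0$ and
$\sum_{k\ge0}\xi_{-k}/(k+1)$. The past is spanned by $\xi_n$, $n<0$. A
vector orthogonal to the future has the form
$\sum_{j\ge0}g_j\xi_{-1-j}$, where
\[
0=\sum_{j\ge0}\frac{g_j}{n+j+2}=\int_0^1t^{n+1}g(t)\,dt\quad(n\ge0),
\qquad g(t)=\sum_{j\ge0}g_jt^j .
\]
The function $g(t)=O((1-t)^{-1/2})$ is integrable, so $g=0$. Thus
$\F=H$.
\end{proof}

We turn to continuous time. An even function $Q>0$ on $\R$ such that
\begin{equation}\label{noise}
\int\frac{Q(\la)+|\ln Q(\la)|}{1+\la^2}\,d\la<\infty
\end{equation}
is the spectral density of a stationary Gaussian generalized process, a
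noise. Its past and future are the subspaces of $L^2(Q(\la)\,d\la)$
spanned by Fourier transforms of test functions supported in
$(-\infty,0)$ and in $(0,\infty)$.

\begin{corollary}
A pair is the past and the future of a noise satisfying \eqref{noise}
if and only if it satisfies \ref{main}(b) with $d=1$.
\end{corollary}

\begin{proof}
Define $w$ on the circle by $w\bigl(\frac{\la-i}{\la+i}\bigr)=Q(\la)$.
Evenness and \eqref{noise} mean that $w(\bar z)=w(z)$ and that $w$ and
$\ln w$ are integrable; in other words, $w$ is the spectral density of
a regular scalar sequence of full rank. By results of Tsirelson
\cite[Prop.~1.3 and Lemma~2.2]{Ts}, the pair of the noise with density
$Q$ is isomorphic to the pair of the sequence with density $w$. Apply
Theorem \ref{main}.
\end{proof}

In the next statement $H^2$ is the complex scalar Hardy space, and
$T_\phi f=P_+(\phi f)$ is the Toeplitz operator with symbol
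$\phi\in L^\infty$.

\begin{corollary}
An operator $X$ of norm $1$ on $H^2$ has the form $U_1T_\phi U_2$ with
unitary $U_1,U_2$ if and only if at least one of $X,X^*$ is injective
and $\dim\ker(1-X^*X)\in\{0,\infty\}$. The symbol can be chosen
unimodular.
\end{corollary}

\begin{proof}
The first condition is necessary by Coburn's lemma (see
\cite[Ch.~3]{Pe}). As to the second, $\|\phi\|_\infty=\|T_\phi\|=1$; so
$\|T_\phi f\|=\|f\|$ means that $\phi f\in H^2$ and
$\|\phi f\|=\|f\|$, and this property passes from $f$ to $zf$.

Conversely, both conditions are invariant under taking adjoints, so we
may assume that $X$ has dense range. The operator $1-X^*X$ is not
invertible. By the spectral theorem it is unitarily equivalent to the
complexification of an operator $1_G\oplus0_N\oplus R^2$, with $R$ as
in \eqref{halmos}. The pair \eqref{halmos} with $N_\pm$ copies of $N$
satisfies \ref{main}(b) for $d=1$, and so comes from a sequence with
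spectral density $|h|^2$, where $h\in H^2$ is outer. Multiplication by
$\bar h$ maps $L^2(|h|^2)$ onto $L^2$, the past onto $(H^2)^\perp$, and
the future onto $\phi H^2$, where $\phi=\bar h/h$. Hence $T_\phi$ is,
up to unitary factors, the projection from $\F$ to $\P^\perp$. It has
dense range, since $\P\vee\F=H$, and its modulus is unitarily
equivalent to that of $X$. It remains to compare the polar
decompositions of $X$ and $T_\phi$.
\end{proof}

\begin{example}
Every sequence of numbers $r_n\in(0,1)$ is the list of nonzero
canonical correlations between the past and the future of a regular
scalar sequence with $\P\cap\F=\{0\}$: take $R=\operatorname{diag}(r_n)$
and $n_\pm=\infty$. For $r_n\to1$ the angle is zero, and the rate of
convergence is arbitrary. One can have $n_\pm=0$ instead if and only if
$\inf r_n=0$.
\end{example}

\begin{example}
Let $R$ be multiplication by $s$ in $L^2(0,1)$, $G=\{0\}$, $n_-=0$ and
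$n_+=\infty$. Every nonzero vector of the past is then correlated with
the future, while an infinite-dimensional part of the future is
independent of the past. This pair comes from a regular sequence of
full rank with two components, and from no scalar sequence.
\end{example}

\end{document}
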